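# Sobolev regularity of free additive convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that the free additive convolution of any two non-degenerate probability measures on the line has, outside an explicit finite set, a locally absolutely continuous density whose derivative is locally in weak-$L^{3/2}$. The exponent $3/2$ is best possible. The proof rests on a local weak-type estimate for the derivative of a subordination function, which yields an inequality modelled on the homogeneity of pull-back measures in the theory of composition operators. For convolution with a semicircle law, the constants are absolute.*

**Mathematics Subject Classification.** Primary: 46 L 54; Secondary: 30 C 35 – 42 B 25.

**Key-words.** *free convolution – maximal function – pull-back measure – Sobolev space – subordination*

## 1. Introduction

The free additive convolution $\mu_1\boxplus\mu_2$ of two probability measures on $\mathbb R$ is the law of the sum of two free self-adjoint variables with laws $\mu_1$ and $\mu_2$. It describes the spectrum of the sum of two large Hermitian matrices in generic position. The problem of finding how regular this measure must be goes back to Voiculescu [18] and to Bercovici and Voiculescu [6]. We always assume that neither $\mu_1$ nor $\mu_2$ is a point mass. The known answers are of two kinds.

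1) *Qualitative results, for general measures.* The atoms were determined in [6]. Belinschi [2] proved that there is no singular continuous part, and that the density is analytic outside a closed null set. Boundedness and continuity are studied in [3] and [5].

2) *Quantitative results, for special measures.* The model is the following theorem, where $\mathrm{sc}_t$ is the semicircle law of variance $t$.

**Theorem 1.1 (P. Biane [8]).** *For every probability measure $\mu$, the measure $\mu\boxplus\mathrm{sc}_t$ has a continuous density $p_t$, analytic where it is positive, and $p_t^3$ is Lipschitz.*

See [7] and [13] for freely infinitely divisible laws in place of $\mathrm{sc}_t$. When $\mu_1$ and $\mu_2$ have densities with power behaviour on finitely many intervals, the singularities themselves have been described ([1], [15]).

These results leave open whether the density can be differentiated across its zero set, which may contain a Cantor set (Section 5). An estimate like Biane's gives no bound on the variation. We have not found in the literature even the statement that the density has locally bounded variation in general. We solve this problem, with the optimal exponent. Consider the finite set
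$$\mathcal E=\{a_1+a_2\,;\ \mu_1(\{a_1\})+\mu_2(\{a_2\})\ge 1\}.$$

**Theorem 1.2.** *Let $\mu_1,\mu_2$ be probability measures on $\mathbb R$, neither a point mass. On every compact interval $I$ disjoint from $\mathcal E$, the measure $\mu_1\boxplus\mu_2$ has an absolutely continuous density $p$, and there is a constant $C$ such that*
$$|\{u\in I\,;\ |p'(u)|>\lambda\}|\le C\lambda^{-3/2}\qquad\text{for all }\lambda>0.$$
*In particular $p'\in L^q(I)$ for every $q<3/2$. This may fail for $q=3/2$.*

No moment or smoothness assumption is made. The conclusion amounts to
$$\sum_j|p(b_j)-p(a_j)|\le C'\Big(\sum_j|b_j-a_j|\Big)^{1/3}\tag{1.1}$$
for disjoint intervals $(a_j,b_j)\subseteq I$, with $C'$ independent of their number.

**Corollary 1.3.** *If $\mu_1,\mu_2$ have compact support and $\mathcal E=\emptyset$, then $p\in W^{1,q}(\mathbb R)$ for $q<3/2$ and $p\in W^{s,2}(\mathbb R)$ for $s<5/6$. The characteristic function of $\mu_1\boxplus\mu_2$ is integrable and is $o(1/|\xi|)$ at infinity.*

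A related inequality comes from another subject. For an analytic self-map $b$ of the unit disk, let $\mu_b$ be the image of Haar measure under the boundary values of $b$, and let $S(\xi,h)=\{z\,;\ |z|\le1,\ |z-\xi|<h\}$.

**Theorem 1.4 (Lefèvre, Li, Queffélec, Rodríguez-Piazza [14], Theorem 4.19).** *There is an absolute constant $k$ such that $\mu_b(S(\xi,\varepsilon h))\le k\varepsilon\,\mu_b(S(\xi,h))$ for $|\xi|=1$, $0<\varepsilon<1$ and $0<h<1-|b(0)|$.*

Differentiating the subordination equations of free probability produces a function $1/(1-b)$ with $|b|<1$. Its level sets are preimages of the sets $S(1,h)$. Theorem 1.4 thus corresponds to a weak-$L^1$ bound, which just fails to give absolute continuity.

We recall the method behind that theorem ([14], Propositions 4.25 and 4.26). A level set of the radial maximal function is cut into arcs. On each arc, a scale-invariant weak-type estimate is obtained from a conformal change of variable and a function with positive real part. Our Theorem 3.1 replaces $\varepsilon$ by $\varepsilon^{3/2}$, and we borrow this cutting to deduce it from a local estimate. That estimate also involves a function with positive real part: it is $(R')^{-1/2}$, where $R$ is a rational function with only real critical points, and the change of variable takes its values in the Riemann surface of $R$. Such rational functions are familiar from the work of Eremenko and Gabrielov [11].

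The closest geometric result we know is Solynin's theorem [16], that the disk analogue of the domain $\Omega$ of Section 3 is hyperbolically convex. Its boundary is then rectifiable [10]. This corresponds to $q=1$ in the semicircular case. Convexity alone gives no exponent $q>1$, since it allows cusps.

Section 2 fixes the notation and recalls subordination. In Section 3 we prove the homogeneity inequality for a one-variable model, which contains the semicircular case. In Section 4 we show that an arbitrary free convolution reduces locally to that model, and we prove Theorem 1.2. Section 5 gives examples.

## 2. Notation

We write $\mathbb H$ for the upper half-plane, $D(z,r)$ for the open disk, and $D^+(x,r)=D(x,r)\cap\mathbb H$. Lebesgue measure is $|\cdot|$. We use coordinates $z=x+iy$ and $w=u+iv$. The letters $c,C$ denote positive constants which may change from line to line.

### 2.1. Maximal functions

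For $g$ analytic on $\mathbb H$, put
$$N_rg(u)=\sup_{0<v\le r}|g(u+iv)|,\qquad Ng(u)=\sup_{v>0}|g(u+iv)|.$$
If $\operatorname{Re}g>0$, the Schwarz–Pick lemma gives
$$|g(w)|\le e^{d(w,w')}|g(w')|,\tag{2.1}$$
where $d$ is the distance associated with $|dw|/v$.

If $U$ is positive and harmonic on $D^+(0,8)$, then
$$U(x+iy)\ge c\,U(i)\,y\qquad(|x|\le6,\ 0<y\le1),\tag{2.2}$$
with $c$ absolute. Indeed, Harnack's inequality gives $U(x+i)\ge cU(i)$, and one applies it again in $D(x+i,1)$.

**Lemma 2.1.** *Let $I$ be a compact interval and let $g$ be analytic on $\mathbb H$ and continuous on $\mathbb H\cup I$. Suppose that $|\{u\in I\,;\ N_rg'(u)>\lambda\}|\le M\lambda^{-3/2}$ for all $\lambda>0$. Then $g|_I$ is absolutely continuous, its derivative is at most $N_rg'$ in modulus a.e., and it satisfies (1.1) with $C'=3M^{2/3}$.*

**Proof.** For measurable $S\subseteq I$,
$$\int_SN_rg'\le\int_0^\infty\min(|S|,M\lambda^{-3/2})\,d\lambda=3M^{2/3}|S|^{1/3}.$$
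Integrating $g'$ on horizontal segments and letting them tend to $\mathbb R$, we get $|g(b)-g(a)|\le\int_a^bN_rg'$. $\square$

### 2.2. Subordination

Let $G_\mu(z)=\int(z-s)^{-1}d\mu(s)$, and for $j=1,2$ let $h_j(z)=1/G_{\mu_j}(z)-z$. By Nevanlinna's representation,
$$h_j(z)=c_j+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)d\sigma_j(s),$$
where $c_j$ is real and $\sigma_j$ is a non-zero positive measure integrating $(1+s^2)^{-1}$. Put
$$A_j(z)=\int\frac{d\sigma_j(s)}{|s-z|^2},\qquad L_j(z,z')=\int\frac{d\sigma_j(s)}{(s-z)(s-z')}.$$
Then $\operatorname{Im}h_j(z)=yA_j(z)$ and $h_j(z)-h_j(z')=(z-z')L_j(z,z')$. Moreover
$$|L_j(z,z')|^2\le A_j(z)A_j(z'),\qquad A_j(z)\ge\frac c{1+|z|^2}.\tag{2.3}$$

**Theorem 2.2 ([18], [9], [4]).** *There are analytic maps $\omega_1,\omega_2\colon\mathbb H\to\mathbb H$ such that*
$$\omega_1(w)=w+h_2(\omega_2(w)),\qquad\omega_2(w)=w+h_1(\omega_1(w)),\tag{2.4}$$
*and $G=G_{\mu_1\boxplus\mu_2}$ satisfies*
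$$G(w)=G_{\mu_j}(\omega_j(w))=\frac1{\omega_1(w)+\omega_2(w)-w}.$$
*The point $\omega_1(w)$ is the only fixed point in $\mathbb H$ of $f_w(z)=w+h_2(w+h_1(z))$.*

Taking imaginary parts in (2.4), we get
$$A_1(\omega_1(w))\,A_2(\omega_2(w))<1.\tag{2.5}$$

The maps $\omega_j$ extend continuously to $\mathbb H\cup\mathbb R$, with values in the Riemann sphere [5]. We recall why, since the same two cases occur in Section 4.

If $h_1$ and $h_2$ are both Möbius maps, $\omega_j$ is algebraic of degree at most $2$. Otherwise no $f_w$, $w\in\mathbb H\cup\mathbb R$, is an automorphism of $\mathbb H$. One then applies Heins' theorem [12]: for such maps, the Denjoy–Wolff point is continuous with respect to locally uniform convergence.

## 3. A homogeneity inequality

### 3.1. Statement

In this section $\sigma$ is a finite positive measure on $\mathbb R$, and
$$H(z)=z-\int\frac{d\sigma(s)}{s-z},\qquad A(z)=\int\frac{d\sigma(s)}{|s-z|^2},\qquad\Omega=\{z\in\mathbb H\,;\ A(z)<1\}.$$
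We have $\operatorname{Im}H(z)=y(1-A(z))$ and $|1-H'(z)|\le A(z)$. For $z\ne z'$,
$$\operatorname{Re}\frac{H(z)-H(z')}{z-z'}=1-\frac{A(z)+A(z')}2+\frac12\int\Big|\frac1{s-z}-\frac1{s-\bar z'}\Big|^2d\sigma(s).\tag{3.1}$$
So $H$ is injective on $\Omega$.

It maps $\Omega$ onto $\mathbb H$, as is well known [8]. Indeed, $z\mapsto w+z-H(z)$ maps the compact convex set $\{y\ge v,\ |z-w|\le\sigma(\mathbb R)/v\}$ into itself, and so has a fixed point. Let $\omega\colon\mathbb H\to\Omega$ be the inverse of $H$. Then $\omega'=1/(1-b)$ with $b=1-H'\circ\omega$ and $|b|<1$. In particular $\operatorname{Re}\omega'>0$.

**Theorem 3.1.** *There is an absolute constant $k$ such that, for every $\sigma$ and all $\lambda\ge\alpha>0$,*
$$|\{N\omega'>\lambda\}|\le k\Big(\frac\alpha\lambda\Big)^{3/2}|\{N\omega'>\alpha\}|.$$

The theorem follows from a local estimate, proved in Section 3.4.

**Proposition 3.2.** *There is an absolute constant $k_1$ such that, for every $\sigma$, every $w_0=u_0+iv_0\in\mathbb H$ and every $\lambda>0$,*
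$$|\{u\,;\ |u-u_0|\le v_0,\ N_{v_0}\omega'(u)>\lambda\}|\le k_1\Big(\frac{|\omega'(w_0)|}\lambda\Big)^{3/2}v_0.$$

**Proof of Theorem 3.1.** We may suppose that $\lambda\ge e\alpha$ and that the open set $\{N\omega'>\alpha\}$ has finite measure. Let $J=(u_0,u_0+v_0)$ be one of its components, so that $N\omega'(u_0)\le\alpha$.

By (2.1), $|\omega'(u+iv)|\le e\alpha$ for $u\in J$ and $v\ge v_0$. Hence, on $J$, $N\omega'>\lambda$ implies $N_{v_0}\omega'>\lambda$. Proposition 3.2 gives
$$|J\cap\{N\omega'>\lambda\}|\le k_1(\alpha/\lambda)^{3/2}|J|,$$
and we sum over the components. $\square$

### 3.2. Some consequences

**Corollary 3.3.** *If $\sigma$ has compact support, then $|\{N\omega'>\lambda\}|\le C_\sigma\lambda^{-3/2}$ for $\lambda\ge2$.*

**Proof.** If $|\omega'(w)|>2$, then $A(\omega(w))>1/2$, so $\omega(w)$ lies in a bounded set. By Cauchy–Schwarz, $|w-\omega(w)|\le\sigma(\mathbb R)^{1/2}$. Hence $\{N\omega'>2\}$ is bounded, and we take $\alpha=2$ in Theorem 3.1. $\square$

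**Theorem 3.4.** *Let $\mu$ be any probability measure and $p_t$ the density of $\mu\boxplus\mathrm{sc}_t$. On every compact interval $I$ with $|I|\ge\sqrt t$, the function $p_t$ satisfies (1.1) with $C'=C|I|^{2/3}/t$, where $C$ is absolute.*

**Proof.** Take $\sigma=t\mu$. By [8], $\omega$ is continuous up to $\mathbb R$ and $p_t=\operatorname{Im}\omega/(\pi t)$ there.

Let $w_0$ lie above the centre of $I$ at height $2|I|$. Since $\operatorname{Im}\omega(w_0)\ge2|I|$, we have $A(\omega(w_0))\le1/4$, so $|\omega'(w_0)|\le4/3$. Apply Proposition 3.2 and Lemma 2.1. $\square$

### 3.3. Preliminary results

The first lemma describes $\sigma$ near a point of $\Omega$ in terms of the size of $H'$ at that point.

**Lemma 3.5.** *Let $z_0=x_0+iy_0\in\Omega$, $\delta=|H'(z_0)|$ and $M\ge1$. Write $\sigma=\sigma_{\rm near}+\sigma_{\rm far}$, where $\sigma_{\rm near}$ is the restriction of $\sigma$ to $\{|s-x_0|<My_0\}$. Let $D$ be the closed disk of centre $x_0$ and radius $My_0/2$. Then:*

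*1) $\sigma_{\rm near}(\mathbb R)\le C_M\delta y_0^2$;*

*2) $\displaystyle\Big|1-\int\frac{d\sigma_{\rm far}(s)}{(s-z)(s-z')}\Big|\le C_M\delta$ for $z,z'\in D$;*

*3) if $M\ge2$, then $|H(z)-H(z_0)|\le C_M\delta y_0$ for $z\in\Omega\cap D$;*

*4) $|H'|\le C\delta$ on $D(z_0,y_0/2)$.*

**Proof.** The function $z\mapsto(H(x_0+y_0z)-x_0)/y_0$ has the same form as $H$, so we may assume that $z_0=i$. Put $d\rho=(1+s^2)^{-2}d\sigma$ and $a=1-A(i)>0$. Then
$$1-\int s^2\,d\rho=a+\rho(\mathbb R),\qquad H'(i)=a+2\rho(\mathbb R)-2i\int s\,d\rho.$$
Therefore
$$\rho(\mathbb R)\le\delta,\qquad\Big|\int s\,d\rho\Big|\le\delta,\qquad\Big|1-\int s^2d\rho\Big|\le\delta.\tag{3.2}$$
This gives 1).

For $z,z'\in D$ and all real $s$,
$$\mathbf 1_{\{|s|\ge M\}}\frac{(1+s^2)^2}{(s-z)(s-z')}=s^2+(z+z')s+O_M(1).$$
Integrating against $\rho$ and using (3.2), we get 2).

If $z\in\Omega\cap D$, then 2) with $z'=\bar z$, together with $A(z)<1$, gives $\int|s-z|^{-2}d\sigma_{\rm near}\le C_M\delta$. By 1) and Cauchy–Schwarz,
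$$\Big|\int\frac{d\sigma_{\rm near}(s)}{s-z}\Big|\le C_M\delta.$$
The same holds at $z_0$. With 2) for $z'=z_0$, this proves 3).

Finally, 4) follows from 1) and 2) with $M=4$. $\square$

The exponent $3/2$ comes from the next lemma. Let $T_1,\dots,T_n$ be disjoint non-degenerate compact subintervals of a compact interval $J$, and let $O=\mathbb R\setminus\bigcup T_j$. Let $X$ be the Riemann surface obtained by attaching to $\mathbb H$, along the interior of each $T_j$, a separate copy of the lower half-plane. We allow $n=0$.

**Lemma 3.6.** *There is a conformal map $\theta\colon X\to\mathbb H$ whose restriction to the sheet $\mathbb H$ extends analytically across $O$ with real values, and satisfies*
$$\operatorname{Im}\theta(w)\ge\operatorname{Im}w,\qquad\theta'\ge1\text{ on }O,\qquad\int_{J\cap O}\theta'(u)^{3/2}\,du\le|J|.$$

**Proof.** Take a base sphere slit along all the $T_j$. Glue to it crosswise, along each $T_j$, one more sphere slit along $T_j$. We get a covering of the sphere of degree $n+1$ with $2n$ simple branch points. By the Riemann–Hurwitz formula, it has genus $0$.

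Complex conjugation on each sheet defines an anticonformal involution. The complement of its fixed set consists of $X$ and the mirror image of $X$. We can therefore identify the covering surface with the Riemann sphere so that the involution is complex conjugation, $X$ is $\mathbb H$, and the point at infinity of the base sphere is $\infty$. Let $\theta$ be this identification.

The covering map becomes a real rational function $R$. After a real affine change of variable, $R(\xi)=\xi+O(1/\xi)$. On the sheet $\mathbb H$, the map $\theta$ is a branch of $R^{-1}$. It is real on $O$ and equals $w+O(1/w)$ at infinity. Hence
$$\theta(w)=w+\int\frac{d\nu(s)}{s-w},$$
with $\nu\ge0$ carried by $\bigcup T_j$. This gives the first two inequalities.

The real points of the $j$-th additional sphere form an interval $[P_j,Q_j]$. Its endpoints are critical points of $R$, and its interior contains a simple pole $s_j$. These intervals make up $\mathbb R\setminus\theta(O)$, and
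$$R'(\xi)=\prod_j\frac{(\xi-P_j)(\xi-Q_j)}{(\xi-s_j)^2}.$$
So $g=(R')^{-1/2}$ has an analytic branch on $\mathbb C\setminus\bigcup[P_j,Q_j]$, with $g(\xi)=1+O(\xi^{-2})$ at infinity. It is positive on $\theta(O)$. On the intervals $(P_j,Q_j)$, its boundary values are purely imaginary and integrable.

Apply Cauchy's theorem in $D^+(0,M)$ and take real parts:
$$\int_{\theta(O)\cap[-M,M]}g(\xi)\,d\xi=2M+o(1)\qquad(M\to\infty).$$
With $\xi=\theta(u)$, we have $g(\xi)=\theta'(u)^{1/2}$. Therefore $\int_{O\cap[-M,M]}\theta'^{\,3/2}=2M+o(1)$. The set $[-M,M]\setminus J$ contributes at least $2M-|J|$, which gives the last inequality. $\square$

We now compare an arbitrary $H$ with $R$ on the real line.

**Lemma 3.7.** *Suppose that $\sigma$ has finite support and that $1$ is not a critical value of $A$ on $\mathbb R$. Suppose also that $a=1-A(i)>0$ and $|H'(i)|\le Ka$. Then, with $E=\{x\in[-6,6]\,;\ A(x)<1\}$,*
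$$\int_E\frac{dx}{\sqrt{1-A(x)}}\le\frac{C_K}{\sqrt a}.$$

**Proof.** The case $\sigma=0$ is trivial. Otherwise $\{x\,;\ A(x)>1\}$ is a finite union of intervals $(p_j,q_j)$ with disjoint closures.

Since $A(x+iy)$ decreases with $y$, we have $\Omega=\{y>\beta(x)\}$, where $\beta\ge0$ is continuous and is positive exactly on these intervals. Let $\Gamma_j$ be the graph of $\beta$ over $(p_j,q_j)$, and let $D_j\subseteq\mathbb H$ be the open region below it. Then $\operatorname{Im}H<0$ on $D_j$.

On the graph of $\beta$, the function $H$ is real and continuous. It is injective there by (3.1). So the sets $H(\overline{\Gamma_j})$ are disjoint compact intervals, and they do not meet $H(E)$.

Put $B=D^+(0,8)$. By Lemma 3.5, 3), there is $C_1=C_1(K)$ such that $|H-H(i)|\le C_1a$ on $\overline\Omega\cap\overline B$. Let $J$ be the compact interval of centre $\operatorname{Re}H(i)$ and length $4C_1a$. For each $j$ such that $\Gamma_j$ meets $B$, put $T_j=J\cap H(\overline{\Gamma_j})$. Take $X$, $O$ and $\theta$ as in Lemma 3.6.

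We lift $H$ to a map $\widehat H\colon B\to X$, by placing $H(z)$:

- in the sheet $\mathbb H$, if $z\in\Omega$;
- in the interior of $T_j$, if $z\in\Gamma_j$;
- in the $j$-th lower half-plane, if $z\in D_j$.

The last case makes sense: $B$ is connected and contains $i\in\Omega$, so if it meets $D_j$ it meets $\Gamma_j$. The map $\widehat H$ is continuous, hence analytic.

Thus $U=\operatorname{Im}(\theta\circ\widehat H)$ is positive and harmonic on $B$, and $U(i)\ge\operatorname{Im}H(i)=a$. For $x\in E$, we have $H(x)\in J\cap O$, and (2.2) gives
$$\theta'(H(x))\,H'(x)=\lim_{y\to0}\frac{U(x+iy)}y\ge ca.$$
On $E$ we have $H'=1-A$, and $H$ is injective. Therefore
$$\int_E(H')^{-1/2}dx=\int_E(H')^{-3/2}H'\,dx\le(ca)^{-3/2}\int_{J\cap O}\theta'^{\,3/2}\le(ca)^{-3/2}\,4C_1a.\qquad\square$$

### 3.4. Proof of Proposition 3.2

All constants in this proof are absolute. Rescaling as in Lemma 3.5, we assume that $\omega(w_0)=i$. Put
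$$a=1-A(i)=v_0,\qquad\delta=|H'(i)|,\qquad\varepsilon=1/\lambda.$$
Let $S$ be the set to be measured. We must show that $|S|\le k_1(\varepsilon/\delta)^{3/2}a$. Since $|S|\le2a$, we may assume that $\varepsilon\le\varepsilon_0\delta$, where $\varepsilon_0\le1/2$ is fixed below. Let $Q=\{|u-u_0|\le a,\ 0<v\le a\}$.

*Step 1: the case where $\delta/a$ is large.* By Lemma 3.5, 4) and Cauchy's estimates, there is $c_0\in(0,1/2)$ such that $|H'-H'(i)|\le\delta/2$ on the closure of $D(i,c_0)$. By Rouché's theorem, $H(D(i,c_0))$ contains $D(w_0,c_0\delta/2)$.

Put $K=4/c_0$. If $\delta>Ka$, this disk contains $Q$. A preimage of $w\in Q$ in $D(i,c_0)$ belongs to $\Omega$, and so equals $\omega(w)$. Hence $|\omega'|\le2/\delta\le\lambda$ on $Q$, and $S$ is empty. From now on, $\delta\le Ka$.

*Step 2: a covering.* By (3.1), $|H(z)-H(i)|\ge a|z-i|/2$ on $\Omega$. Hence $|\omega|<4$ on $Q$, and $S\subseteq\operatorname{Re}H(Z)$, where
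$$Z=\{z\in\Omega\,;\ |z|<4,\ |H'(z)|<\varepsilon\}.$$
To $z\in Z$ we attach the interval $I_z=(x-y,x+y)$, and we write $2I_z$ for its concentric double.

Vitali's lemma gives countably many points $z_l=x_l+iy_l\in Z$, with intervals $I_l$, such that the $2I_l$ are disjoint and every $2I_z$ meets some $2I_l$ with $y\le2y_l$. Then $|z-x_l|\le8y_l$, so $|H(z)-H(z_l)|\le C\varepsilon y_l$ by Lemma 3.5, 3). Consequently
$$|S|\le C\varepsilon\sum_ly_l.\tag{3.3}$$
It now suffices to prove that, for every finite subfamily,
$$\sum_ly_l\le C\sqrt{\varepsilon/a}.\tag{3.4}$$
Indeed, (3.3) then gives $|S|\le C(\varepsilon/a)^{3/2}a\le CK^{3/2}(\varepsilon/\delta)^{3/2}a$.

*Step 3: removing the mass under the points $z_l$.* Fix a finite subfamily. Let $P\subseteq[-6,6]$ be the union of the intervals $[x_l-y_l/2,\,x_l+y_l/2]$, so that $|P|=\sum y_l$. Let $\tilde\sigma$ be the restriction of $\sigma$ to the complement of $\bigcup I_l$, and let $\tilde A$ be the corresponding function.

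Lemma 3.5 with $M=1$ gives $\sigma(I_l)\le C\varepsilon y_l^2$. It also gives, for $x\in P$,
$$|1-\tilde A(x)|\le C\varepsilon\,(1+\mathcal M(x)),\qquad\mathcal M(x)=\sum_{l\,;\ x\notin2I_l}\frac{y_l^2}{\operatorname{dist}(x,I_l)^2}.$$
This is a Marcinkiewicz function (compare [17], Chapter I), and $\int_{\mathbb R}\mathcal M=2|P|$. So there is a set $P'\subseteq P$ with $|P'|\ge|P|/2$ on which $\mathcal M\le4$. On $P'$ we have $|1-\tilde A|\le C_2\varepsilon$.

The intervals $2I_l$ are disjoint in $(-12,12)$. Hence the total mass removed is at most $C\varepsilon$.

*Step 4: conclusion.* Approximate $\tilde\sigma$ by a finitely supported measure $\sigma^\sharp$ carried by the complement of $\bigcup I_l$. We do this so closely that $\tilde A$ changes by at most $\varepsilon$ on $P\cup\{i\}$, and that the corresponding value of $H'(i)$ changes by at most $\varepsilon$.

Choose $\gamma\in[1+(C_2+2)\varepsilon,\,1+(C_2+3)\varepsilon]$ which is not a critical value of the rational function $\int(s-x)^{-2}d\sigma^\sharp(s)$. Let $A_*$ and $H_*$ correspond to $\sigma^\sharp/\gamma$. Then
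$$0<1-A_*\le(2C_2+4)\varepsilon\quad\text{on }P',$$
$$|A_*(i)-A(i)|+|H_*'(i)-H'(i)|\le C_3\varepsilon.$$
Fix $\varepsilon_0$ so that $C_3K\varepsilon_0\le1/2$. Then $C_3\varepsilon\le a/2$. Hence $a_*=1-A_*(i)\ge a/2$ and $|H_*'(i)|\le2(K+1)a_*$.

Lemma 3.7 applies to $\sigma^\sharp/\gamma$ and yields $|P'|\,\varepsilon^{-1/2}\le Ca^{-1/2}$. This is (3.4). $\square$

## 4. Arbitrary free convolutions

We return to the notation of Section 2.2. Constants may now depend on $\mu_1$, $\mu_2$ and the point $u_0\in\mathbb R$ under study. The main step is the following.

**Proposition 4.1.** *If $\omega_1(u_0)\ne\infty$, there are $r,C>0$ such that*
$$|\{u\,;\ |u-u_0|\le r,\ N_r\omega_1'(u)>\lambda\}|\le C\lambda^{-3/2}\qquad\text{for all }\lambda>0.$$

Two cases are immediate.

If $h_1$ and $h_2$ are both Möbius maps, then near $u_0$ the function $\omega_1$ is a convergent power series in $(w-u_0)^{1/2}$. So $|\omega_1'(w)|\le C|w-u_0|^{-1/2}$, which is enough.

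If they are not, and $x_0=\omega_1(u_0)\in\mathbb H$, then $f_w(z)$ is analytic near $(u_0,x_0)$, and $|f_{u_0}'(x_0)|<1$ by Schwarz's lemma. By the implicit function theorem, $\omega_1$ is analytic at $u_0$.

In Sections 4.1 and 4.2 we therefore assume that $x_0=\omega_1(u_0)$ is real.

### 4.1. Preliminary results

We shall solve (2.4) for some $w$ slightly below the real axis, using $w+\eta\,\omega_1(w)$ as a new variable.

**Lemma 4.2.** *There are $\eta\in(0,1)$ and $\rho>0$ such that, for $z,z'\in\mathcal U=D^+(x_0,\rho)$, we have $A_1(z)\ge2\eta$ and*
$$|L_1(z,z')-\eta|\le(1+\eta)^{1/4}\sqrt{(A_1(z)-\eta)(A_1(z')-\eta)}.$$

**Proof.** If $\sigma_1$ is carried by $\{x_0\}$, then $A_1(z)\to\infty$ as $z\to x_0$. By (2.3), any $\eta$ works, with $\rho$ small enough.

Otherwise, choose a compact set $S\not\ni x_0$ with $m=\int_S(s-x_0)^{-2}d\sigma_1>0$. Let $\eta=\min(m/3,1/2)$ and $m'=m-\eta$. As $z,z'\to x_0$, the contribution of $S$ to each of $L_1(z,z')$, $A_1(z)$ and $A_1(z')$ tends to $m$.

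Let $\alpha,\alpha'$ be the contributions of $\mathbb R\setminus S$ to $A_1(z)$ and $A_1(z')$. Then
$$|L_1(z,z')-\eta|\le m'+o(1)+\sqrt{\alpha\alpha'}\le(1+o(1))\sqrt{(m'+\alpha)(m'+\alpha')}.$$
Since $A_1(z)-\eta=(1+o(1))(m'+\alpha)$, and likewise at $z'$, the lemma follows. $\square$

Put $\tau(w)=w+\eta\,\omega_1(w)$ and $\zeta_0=u_0+\eta x_0$. Then $\tau$ maps $\mathbb H$ into $\mathbb H$, and $\tau(w)\to\zeta_0$ as $w\to u_0$.

**Lemma 4.3.** *There are a half-disk $B=D^+(\zeta_0,r_0)$ and an analytic function $\Lambda$ on $B$ such that:*

*1) $|\Lambda(\zeta)-u_0|\le C|\zeta-\zeta_0|$;*

*2) $\tau(\Lambda(\zeta))=\zeta$ whenever $\operatorname{Im}\Lambda(\zeta)>0$;*

*3) $\Lambda(\tau(w))=w$ for all $w\in\mathbb H$ close enough to $u_0$.*

**Proof.** For $\zeta\in\mathbb H$ and $z\in\mathcal U$, the point $z_2=\zeta+h_1(z)-\eta z$ lies in $\mathbb H$, because $A_1(z)\ge2\eta$. So
$$\Psi_\zeta(z)=(1+\eta)z-\zeta-h_2(z_2)$$
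is analytic on $\mathbb H\times\mathcal U$. With $w=\zeta-\eta z$, the equation $\Psi_\zeta(z)=0$ says that $(z,z_2)$ solves the system (2.4).

At a zero of $\Psi_\zeta$, we have
$$\operatorname{Im}z_2=\operatorname{Im}\zeta+(A_1(z)-\eta)\operatorname{Im}z,\qquad(1+\eta)\operatorname{Im}z=\operatorname{Im}\zeta+A_2(z_2)\operatorname{Im}z_2.$$
Hence
$$\operatorname{Im}z\ge\tfrac12\operatorname{Im}\zeta,\qquad A_2(z_2)(A_1(z)-\eta)<1+\eta,\qquad A_2(z_2)\le2/\eta.\tag{4.1}$$

Let $w'\in\mathbb H$ be so close to $u_0$ that $z'=\omega_1(w')\in\mathcal U$. Then $z'$ is a zero of $\Psi_{\zeta'}$ for $\zeta'=\tau(w')$, and $z_2'=\omega_2(w')$. For this zero, (2.5) gives the better bound $A_2(z_2')(A_1(z')-\eta)<1$.

Subtracting the equations for the two zeros, with $L_1=L_1(z,z')$ and $L_2=L_2(z_2,z_2')$, we get
$$\big[1+\eta-L_2(L_1-\eta)\big](z-z')=(1+L_2)(\zeta-\zeta').$$
By (2.3), (4.1) and Lemma 4.2, $|L_2(L_1-\eta)|\le(1+\eta)^{3/4}$ and $|L_2|\le2/\eta$. Therefore
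$$|z-z'|\le C|\zeta-\zeta'|.$$
In particular, $z'$ is the only zero of $\Psi_{\zeta'}$ in $\mathcal U$. It is simple, since for $(\zeta,z)=(\zeta',z')$ the bracket equals $\Psi_{\zeta'}'(z')$.

Letting $w'\to u_0$, we see that every zero of $\Psi_\zeta$ in $\mathcal U$ satisfies $|z-x_0|\le C|\zeta-\zeta_0|$. Choose $r_0$ with $Cr_0\le\rho/2$. By (4.1), when $\zeta$ stays in a compact subset of $B$, the zeros stay in a compact subset of $\mathcal U$. By the argument principle, their number is constant on $B$. It equals $1$ at the points $\zeta'$.

So $\Psi_\zeta$ has exactly one zero $z(\zeta)$, which depends analytically on $\zeta\in B$. Put $\Lambda(\zeta)=\zeta-\eta z(\zeta)$. We have just proved 1) and 3).

If $w=\Lambda(\zeta)\in\mathbb H$, then $z(\zeta)$ is a fixed point of $f_w$. Hence $z(\zeta)=\omega_1(w)$, which is 2). $\square$

### 4.2. Proof of Proposition 4.1

We change variables so that $\Lambda$ becomes one of the functions $H$ of Section 3.

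*Step 1: the domain.* Choose $r_1$ such that Lemma 4.3, 3) holds on $D^+(u_0,2r_1)$, and let $\Delta=D^+(u_0,r_1)$. By Lemma 4.3, 1), the set $\{\zeta\in B\,;\ |\Lambda(\zeta)-u_0|<r_1\}$ contains a half-disk $B'$ centred at $\zeta_0$.

Let $V$ be the component of this set containing $B'$. It is simply connected, by the maximum principle. It contains the connected set $\tau(\Delta)$, which meets $B'$. By Lemma 4.3, 2),
$$\{\zeta\in V\,;\ \operatorname{Im}\Lambda(\zeta)>0\}=\tau(\Delta).\tag{4.2}$$

Near $\zeta_1=\tau(u_0+ir_1)$, the map $\Lambda$ is conformal, with inverse $\tau$. So $\partial V$ is an analytic arc near $\zeta_1$, and $V$ lies on one side of it. Let $\chi\colon\mathbb H\to V$ be a conformal map with $\chi(\infty)=\zeta_1$. By reflection, $\chi$ extends conformally to a neighbourhood of $\infty$.

*Step 2: the model.* The function
$$\kappa(w)=\frac{w-u_0}{r_1^2+(w-u_0)^2}$$
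is analytic on $D(u_0,r_1)$, where $\operatorname{Im}\kappa(w)$ has the sign of $\operatorname{Im}w$. It maps $\Delta$ conformally onto $\mathbb H$. It is real on the boundary circle, and has a simple pole at $u_0+ir_1$.

Put $H=\kappa\circ\Lambda\circ\chi$. This function is analytic on $\mathbb H$. Near $\infty$ it is meromorphic with a simple pole, is real on $\mathbb R$, and has positive imaginary part on $\mathbb H$. Composing $\chi$ with an affine automorphism of $\mathbb H$, we arrange that $H(z)=z+O(1/z)$.

We claim that $\limsup_{z\to x}\operatorname{Im}H(z)\le0$ for every $x\in\mathbb R$. Otherwise there are points $z_n\to x$ with $\operatorname{Im}H(z_n)\ge c$. By (4.2),
$$\chi(z_n)=\tau\big((\kappa|_\Delta)^{-1}(H(z_n))\big).$$
Along a subsequence, $H(z_n)$ tends either to a point of $\mathbb H$ or to $\infty$. In the first case, $\chi(z_n)$ converges in $V$. In the second, $\chi(z_n)\to\zeta_1$, so $z_n\to\infty$. Both contradict $z_n\to x$.

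By the maximum principle, $\operatorname{Im}(z-H(z))\ge0$ on $\mathbb H$. Nevanlinna's representation then shows that
$$H(z)=z-\int\frac{d\sigma(s)}{s-z}$$
for a finite positive measure $\sigma$ with compact support. Let $\omega$ be the corresponding inverse function. Since $H(\chi^{-1}(\tau(w)))=\kappa(w)\in\mathbb H$ for $w\in\Delta$, we have
$$\tau=\chi\circ\omega\circ\kappa\quad\text{on }\Delta.\tag{4.3}$$

*Step 3: the estimate.* The function $\operatorname{Im}\chi^{-1}$ is positive and harmonic on $B'$. By (2.2), rescaled, $\operatorname{Im}\chi^{-1}(\zeta)\ge c\operatorname{Im}\zeta$ near $\zeta_0$.

Since $\chi$ maps $\mathbb H$ into $\mathbb H$, the Schwarz–Pick lemma gives $|\chi'(z)|\le\operatorname{Im}\chi(z)/\operatorname{Im}z$. Thus $|\chi'(z)|\le1/c$ when $\chi(z)$ is near $\zeta_0$. By (4.3),
$$|\tau'(w)|\le C|\omega'(\kappa(w))|\qquad\text{for $w\in\mathbb H$ near }u_0.$$

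The map $\kappa$ is real on $\mathbb R$ and $\kappa'(u_0)>0$. So, near $u_0$, the points $\kappa(u+iv)$ and $\kappa(u)+i\kappa'(u)v$ are at bounded hyperbolic distance. By (2.1), for small $r$,
$$N_r\tau'(u)\le C\,N\omega'(\kappa(u))\qquad(|u-u_0|\le r).$$
Finally, $\kappa$ is bi-Lipschitz near $u_0$, and $\omega_1'=(\tau'-1)/\eta$. Corollary 3.3 gives the required bound for large $\lambda$. For small $\lambda$ it is trivial. $\square$

### 4.3. Proof of Theorem 1.2

We need two facts on boundary values. The second is essentially known ([6], [3]), and we include its short proof.

**Lemma 4.4.** *Let $u_0\in\mathbb R$.*

*1) At least one of $\omega_1(u_0)$, $\omega_2(u_0)$ is finite. Consequently $G$ has a limit at $u_0$ in the Riemann sphere.*

*2) If this limit is $\infty$, then $u_0\in\mathcal E$.*

**Proof.** 1) Choose $M$ with $\int_{|s|>M}(1+s^2)^{-1}d\sigma_j\le1/16$ for $j=1,2$. In $h_j(z)-h_j(i)=(z-i)L_j(z,i)$, split the integral at $|s|=M$ and apply Cauchy–Schwarz to the outer part. For large $|z|$ this gives
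$$|h_j(z)|\le C+\tfrac12|z|\sqrt{A_j(z)}.$$
If both $\omega_j(w)$ tended to $\infty$ as $w\to u_0$, then (2.4) and (2.5) would give
$$(|\omega_1|-C)(|\omega_2|-C)\le\tfrac14|\omega_1||\omega_2|,$$
which is impossible. So $1/G=\omega_1+\omega_2-w$ has a limit.

2) Here $\omega_1+\omega_2-w\to0$. Hence the points $a_j=\omega_j(u_0)$ are real, and $a_1+a_2=u_0$. By (2.3) and (2.5), along some sequence $w_n\to u_0$, the numbers $A_j(\omega_j(w_n))$ have finite limits $\alpha_j$ with $\alpha_1\alpha_2\le1$.

By Fatou's lemma, $A_j(a_j+iy)\le A_j(a_j)\le\alpha_j$. Compare $1/G_{\mu_j}=z+h_j$ at $a_j+iy$ and at $\omega_j(w_n)$, using (2.3), and let $n\to\infty$. We get
$$|1/G_{\mu_j}(a_j+iy)|\le(1+\alpha_j)y.$$
Hence $\mu_j(\{a_j\})=\lim_{y\to0}y\,|G_{\mu_j}(a_j+iy)|\ge1/(1+\alpha_j)$. These two lower bounds have sum at least $1$, because $\alpha_1\alpha_2\le1$. $\square$

Now fix $u_0\notin\mathcal E$. By symmetry, we may assume that $\omega_1(u_0)$ is finite. We have $G'=(G_{\mu_1}'\circ\omega_1)\,\omega_1'$, and
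$$|G_{\mu_1}'(z)|\le\int\frac{d\mu_1(s)}{|z-s|^2}=(1+A_1(z))\,|G_{\mu_1}(z)|^2.$$
Near $u_0$, the estimates (2.5) and (2.3), with $\omega_2=1/G+w-\omega_1$, give
$$A_1(\omega_1)\le C(1+|\omega_2|^2)\le C(1+|G|^{-2}).$$
Therefore
$$|G'|\le C\,(1+|G|^2)\,|\omega_1'|\qquad\text{near }u_0.\tag{4.4}$$

By Lemma 4.4, $G$ is bounded and continuous up to the real axis near $u_0$. By Stieltjes inversion, $\mu_1\boxplus\mu_2$ has there the density $p=-\operatorname{Im}G/\pi$.

Proposition 4.1, (4.4) and Lemma 2.1 give the conclusion of the theorem on an interval centred at $u_0$. Finitely many such intervals cover $I$. The failure at $q=3/2$ is shown in Section 5. $\square$

**Remark.** Inequality (4.4) does not use the assumption $u_0\notin\mathcal E$. So the spherical derivative $|G'|/(1+|G|^2)$ satisfies the weak-$L^{3/2}$ estimate near every real point, without exception.

**Proof of Corollary 1.3.** The density has compact support, so $p\in W^{1,q}(\mathbb R)$ for $1\le q<3/2$. The Riemann–Lebesgue lemma gives $\hat p(\xi)=o(1/|\xi|)$.

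The Hausdorff–Young inequality gives $\xi\hat p(\xi)\in L^r$ for every $r>3$. By Hölder's inequality, $\hat p\in L^1$, and $\int|\xi|^{2s}|\hat p|^2<\infty$ for $0\le s<5/6$. $\square$

## 5. Examples

**1.** *The exponents are optimal.* Take $\mu_1=\frac12(\delta_{-1}+\delta_1)$ and $\mu_2=\mathrm{sc}_1$. This is the classical example of a cusp, and $\mathcal E=\emptyset$.

Here $\sigma=\mu_1$ and $H(z)=z^3/(z^2-1)$. Near $0$, the function $\omega$ is a power series in the cube root of $-w$ whose argument lies in $(\pi/3,2\pi/3)$. Hence
$$p(u)\sim\frac{\sqrt3}{2\pi}|u|^{1/3},\qquad|p'(u)|\sim\frac1{2\sqrt3\,\pi}|u|^{-2/3}\qquad(u\to0).$$
So $p'\notin L^{3/2}$, and the exponent $3/2$ cannot be increased in Theorem 1.2 or in Theorem 3.1. By the Sobolev embedding, $5/6$ cannot be increased in Corollary 1.3.

**2.** *The set $\mathcal E$ is needed.* If $\mu_1(\{a_1\})+\mu_2(\{a_2\})>1$, then $a_1+a_2$ is an atom of $\mu_1\boxplus\mu_2$ [6].

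The case of equality matters too. For $\mu_1=\mu_2=\frac12(\delta_{-1}+\delta_1)$, the density is $\pi^{-1}(4-u^2)^{-1/2}$, which is unbounded at $\pm2\in\mathcal E$.

**3.** *The singularities need not be isolated.* Let $(s_n)_{n\ge1}$ be dense in $[0,1]$. Put $\mu=\sum2^{-n}\delta_{s_n}$ and $\varphi(x)=\sum2^{-n}(x-s_n)^{-2}$.

Since $\varphi^{1/4}\le\sum2^{-n/4}|x-s_n|^{-1/2}$, the function $\varphi$ is finite a.e. So, for small $t$, the closed set $\{x\in[0,1]\,;\ t\varphi(x)\le1\}$ has positive measure. It has empty interior, since it contains no $s_n$.

By [8], an increasing homeomorphism of $\mathbb R$ carries $\{t\varphi\le1\}$ onto the zero set of the density of $\mu\boxplus\mathrm{sc}_t$. On some interval, this zero set is therefore uncountable and nowhere dense. Theorem 1.2 thus cannot be obtained by examining finitely many edges and cusps.

## References

[1] Z. Bao, L. Erdős, K. Schnelli, On the support of the free additive convolution, *J. Anal. Math.* 142 (2020), 323–348.

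[2] S. T. Belinschi, The Lebesgue decomposition of the free additive convolution of two probability distributions, *Probab. Theory Related Fields* 142 (2008), 125–150.

[3] S. T. Belinschi, $L^\infty$-boundedness of density for free additive convolutions, *Rev. Roumaine Math. Pures Appl.* 59 (2014), 173–184.

[4] S. T. Belinschi, H. Bercovici, A new approach to subordination results in free probability, *J. Anal. Math.* 101 (2007), 357–365.

[5] S. T. Belinschi, H. Bercovici, C.-W. Ho, On the convergence of Denjoy–Wolff points, preprint (2022).

[6] H. Bercovici, D. Voiculescu, Regularity questions for free convolution, *Oper. Theory Adv. Appl.* 104 (1998), 37–47.

[7] H. Bercovici, J.-C. Wang, P. Zhong, Superconvergence and regularity of densities in free probability, arXiv:2010.01248.

[8] P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997), 705–718.

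[9] P. Biane, Processes with free increments, *Math. Z.* 227 (1998), 143–174.

[10] B. Brown Flinn, Hyperbolic convexity and level sets of analytic functions, *Indiana Univ. Math. J.* 32 (1983), 831–841.

[11] A. Eremenko, A. Gabrielov, Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, *Ann. of Math.* 155 (2002), 105–129.

[12] M. H. Heins, On the iteration of functions which are analytic and single-valued in a given multiply-connected region, *Amer. J. Math.* 63 (1941), 461–480.

[13] H.-W. Huang, J.-C. Wang, Regularity results for free Lévy processes, arXiv:2203.00421.

[14] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, Composition operators on Hardy-Orlicz spaces, arXiv preprint (2006), whose numbering we use; *Mem. Amer. Math. Soc.* 207 (2010), no. 974.

[15] P. Moreillon, Density of the free additive convolution of multi-cut measures, *Int. Math. Res. Not.* (2024).

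[16] A. Yu. Solynin, Hyperbolic convexity and the analytic fixed point function, *Proc. Amer. Math. Soc.* 135 (2007), 1181–1186.

[17] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[18] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, I, *Comm. Math. Phys.* 155 (1993), 71–92.
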